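\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\un}{\mathbbm{1}}
\newcommand{\mbp}{\mathrm{MBP}}
\newcommand{\hz}{\mathrm{H}\mathbb{Z}/2}
\newcommand{\km}{\mathrm{k}^M}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\uA}{\underline{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
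\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Sym}{Sym}

\title{\textsc{Koszulity of isotropic Milnor K-theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the isotropic Milnor K-ring of every isotropic extension of a flexible field of characteristic zero is a Koszul algebra. This settles a conjecture of Tanania in characteristic zero. As a consequence, isotropic Tate motives over a function field form the derived category of representations of the isotropic motivic Galois group. We describe this group explicitly, and show that its cohomological dimension is the transcendence degree. The proof turns a minimal non-linear syzygy into a characteristic class with values in numerical Chow groups. Such classes are then excluded by a computation of the isotropic motives of Eilenberg-MacLane spaces.
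\end{abstract}

\section{Introduction}

Let $k=k_0(t_1,t_2,\dots)$ be a flexible field. If one kills the motives of all varieties without points of odd degree, Voevodsky's category becomes Vishik's category of isotropic motives \cite{V}, whose pure part consists of numerical motives mod 2 \cite{V1}. Tanania found that the theory simplifies further for modules over the isotropic Brown-Peterson spectrum \cite{T1}. In \cite{T} he used this to construct, for each finitely generated isotropic extension $F/k$, a motivic $t$-structure on the category $\mbp_{F/k}\text{-}\mathrm{Mod}_{cell}^{\omega}$ of isotropic Tate motives over $F$. The heart is Tannakian, with group $\cG(F/k)=\mathcal U(F/k)\rtimes\mathbb G_m$. The pro-unipotent group $\mathcal U(F/k)$ is the isotropic motivic Galois group.

The central question left open there is whether this group controls the whole triangulated category. This is the isotropic form of the $K(\pi,1)$-conjecture for mixed Tate motives. By work of Positselski \cite{P}, it amounts to the Koszul property of the isotropic Milnor K-ring
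$$\km_*(F/k)=\km_*(F)\Big/\bigcup_\alpha \mathrm{Ann}(\alpha),$$
where $\alpha$ runs over the non-zero pure symbols of the mod 2 Milnor K-ring $\km_*(k)$. That property is \cite[Conjecture 5.7]{T}. It is verified in \cite{T} for finite extensions and for $k(x)$, where the ring vanishes above degree 1. The analogous problem for ordinary Milnor K-theory goes back to Positselski and Vishik \cite{PV}. It has been solved for number fields \cite{P1} and, through the Elementary Type Conjecture, for fields with finitely many power classes \cite{Ps}, in both cases in the presence of the relevant roots of unity. As far as we know, the literature contains no proof of either version for function fields of arbitrary dimension.\\

\textbf{Main results.} We prove Tanania's conjecture over all flexible fields of characteristic zero.

\begin{thm}[Theorem \ref{main}]
Let $k$ be a flexible field of characteristic zero. Then, $\km_*(F/k)$ is a Koszul $\F$-algebra for every isotropic field extension $F/k$.
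\end{thm}

This determines all isotropic motivic Galois groups over $k$, together with the associated categories of Tate motives.

\begin{thm}[Corollary \ref{galois}]
Let $k$ be as above, and let $F/k$ be a finitely generated isotropic extension of transcendence degree $d$. Then,
$$\mbp_{F/k}\text{-}\mathrm{Mod}_{cell}^{\omega}\simeq \cD^b(\mathrm{rep}_{\F}(\cG(F/k))).$$
The coordinate ring of $\mathcal U(F/k)$ is the Koszul dual coalgebra of $\km_*(F/k)$ with the shuffle product, and $\mathcal U(F/k)$ has cohomological dimension $d$.
\end{thm}

The proof is by induction on the weight, and has two halves. The first is geometric. A non-linear syzygy of minimal weight involves finitely many divisors, and we show that it depends only on their numerical classes. A surgery procedure on numerical Chow rings shows that, in the smallest dimension where such syzygies occur, it depends only on the intersection numbers of these divisors. Thus, a counterexample would give a non-zero natural map from a sheaf of syzygies to numerical Chow groups. The second half shows that there is no such map. It rests on the following computation, combined with the Mac Lane cohomology of $\F$ as determined by Franjou, Lannes and Schwartz \cite{FLS}.

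\begin{thm}[Theorem \ref{em}]
The isotropic $\mbp$-cohomology of the Eilenberg-MacLane space $K(\underline{\mathrm k}^M_a(-/k),a)$, $a\geq1$, is concentrated in bidegrees $(2*,*)$, where it is the topological cohomology ring $H^*(K(\Z/2,a),\F)$.
\end{thm}

This is an isotropic counterpart of the computations of motivic Eilenberg-MacLane spaces in \cite{Vo1} and \cite{BH}. Our use of generic sections follows Vishik \cite{V}, and the last step of Proposition \ref{null} adapts his reduction to complete intersections in \cite{V1}. We need resolution of singularities and the main theorem of \cite{V1}, so we make no claim in positive characteristic.\\

\textbf{Outline.} Section 2 lists notation and the facts we take from the literature, and Section 3 contains three lemmas on linear resolutions. In Section 4, we show that isotropic Milnor K-theory is detected by valuations. Section 5 develops the surgery. Sections 6 and 7 carry out the first half of the induction step. Section 8 computes the motives of Eilenberg-MacLane spaces, and Section 9 completes the proof.

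\section{Notation}

\begin{tabular}{c|l}
$k$ & flexible field of characteristic zero\\
$A(F)=\bigoplus_nA_n(F)$ & isotropic Milnor K-ring $\km_*(F/k)$\\
$\uA_n$ & sheaf of unramified elements of $A_n$\\
$E$ & isotropic Brown-Peterson spectrum $\mbp^{iso}_k$\\
$\Ch^*$, $\Ch_*$ & Chow groups mod 2\\
$\N^*$, $\N_*$ & their quotients by the kernel of the mod 2 degree pairing\\
$\Lambda V$ & exterior algebra of an $\F$-vector space\\
$H_{i,j}(C,P)$ & weight $j$ part of $\tor_i^C(P,\F)$\\
$H_{i,j}(C)$ & $H_{i,j}(C,\F)$\\
\end{tabular}\\

Varieties are integral. An \emph{odd point} is a closed point of odd degree over $k$. A \emph{modification} is a birational morphism of smooth projective varieties. We keep the same names for pullbacks of classes, divisors and closed subsets to a modification. An extension $F/k$ is \emph{isotropic} if $A(F)\neq0$. We use the following facts.

\begin{itemize}
\item[(F1)] $A$ is a quotient cycle module of $\km_*$, and $E^{p,q}(X)=H^{p-q}_{Zar}(X,\uA_q)$ for smooth $X$ \cite[Proposition 5.8, Remark 5.9]{T}. Hence, by \cite{R}, these groups are computed by Gersten complexes, and the sheaf of rings $\uA$ is locally generated by units.
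\item[(F2)] For smooth $X$, we have $A(k(X))=0$ if and only if $X$ has no odd point. If $L/k$ has odd degree, then $A(L)=\F$ \cite[Propositions 5.2 and 6.6]{T}. In particular, $a^2=\{-1\}a=0$ for all $a\in A_1(F)$.
\item[(F3)] $E$ is a direct summand of $\hz^{iso}_k$, and $E^{2q,q}(X)=\hz_{iso}^{2q,q}(X)=\N^q(X)$ for smooth projective $X$ \cite[Remark 4.7]{T}, \cite[Theorem 4.12]{V1}. These groups are finite.
\item[(F4)] Let $F$ carry a henselian valuation trivial on $k$, with value group $\Gamma$ and residue field $\kappa$. Then, $\km_*(F)$ is a free $\km_*(\kappa)$-module on the square-free monomials in lifts of a basis of $\Gamma/2$ \cite{W}. Annihilators of symbols from $k$ are computed coefficientwise, so $A(F)\cong A(\kappa)\otimes\Lambda(\Gamma/2)$, where $A(\kappa)$ is the subring generated by units.
\end{itemize}

\section{Linear resolutions}

In this section, algebras are commutative, connected graded $\F$-algebras generated in degree 1, and modules are non-negatively graded. Thus, $H_{i,j}(C,P)=0$ for $i>j$.

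\begin{dfn}
A $C$-module $P$ is \emph{$w$-linear} if $H_{i,j}(C,P)=0$ for $i<j\leq w$. The algebra $C$ is \emph{Koszul} if $\F$ is $w$-linear for all $w$.
\end{dfn}

The first lemma is a truncated version of Levin's theory of large homomorphisms \cite{Le}.

\begin{lem}\label{large}
Let $C\rightarrow C'$ be a surjection of algebras.
\begin{enumerate}
\item If $C'$ and a $C'$-module $P$ are $w$-linear over $C$, then $H_{**}(C,P)\rightarrow H_{**}(C',P)$ is surjective in weights $\leq w$.
\item If $\F$ is $w$-linear over $C$ and $H_{**}(C)\rightarrow H_{**}(C')$ is surjective in weights $\leq w$, then $C'$ is $w$-linear over $C$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the spectral sequence $H_{p,*}(C',P)\otimes H_{q,*}(C,C')\Rightarrow H_{p+q,*}(C,P)$. For (1), argue by induction on the weight. The rows $q>0$ involve only lower weights of $H_{**}(C',P)$, so in those rows the total degree equals the weight. Therefore, they receive no differentials, and the bottom row survives. In particular, it is again concentrated on the diagonal. For (2), take $P=\F$. The spectral sequence is multiplicative and its bottom row survives in weights $\leq w$. So it degenerates in these weights, and $H_{**}(C,C')$ embeds in $H_{**}(C)$ there.
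\end{proof}

Write $C\ltimes P=C\oplus P\epsilon$, where $\epsilon$ has weight 1 and $\epsilon^2=0$.

\begin{lem}\label{triv}
Give $\epsilon$ the bidegree $(1,1)$. Then, naturally in $(C,P)$,
$$H_{**}(C\ltimes P)\cong\bigoplus_{n\geq0}H_{**}(C)\otimes(H_{**}(C,P)\epsilon)^{\otimes n}.$$
\end{lem}
\begin{proof}
The part of degree $n$ in $\epsilon$ of the bar complex computes, up to the indicated shift, $\F\otimes^L_CP\otimes^L_C\dots\otimes^L_CP\otimes_C^L\F$. Now use that $-\otimes^L_C\F$ is symmetric monoidal.
\end{proof}

Two homomorphisms $f,g:B\rightarrow C$ are \emph{orthogonal} if $f(B_+)g(B_+)=0$. In this case, the sum of their restrictions to $B_+$ defines a homomorphism $f+g$.

\begin{lem}\label{orth}
If $f$ and $g$ are orthogonal and $x$ is a primitive element of the coalgebra $H_{**}(B)$, then $(f+g)_*x=f_*x+g_*x$.
\end{lem}
\begin{proof}
The map $f+g$ factors through the diagonal $B\rightarrow B\times_{\F}B$. The reduced bar complex of $B\times_{\F}B$ is a direct sum, over alternating words in the two factors, of tensor powers of the reduced bar complex of $B$. The component of the diagonal at a word of length $n$ is the reduced deconcatenation into $n$ pieces. It kills $x$ for $n\geq2$.
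\end{proof}

\section{Generic divisors and odd flags}

Our aim here is to describe $A(F)$ in terms of divisors and their intersections.

Let $s_1,\dots,s_m$ be sections of a line bundle. Together with any finite amount of further data, they are defined over a subfield $k'$ obtained from $k$ by omitting $m$ of the variables, say $t_1,\dots,t_m$. We call $\sum t_is_i$ the \emph{generic section}. It is always understood to be generic with respect to all objects introduced before it. Passing from $k'$ to $k$ changes neither Chow groups nor numerical equivalence. A \emph{generic divisor of class} $\ell\in\N^1(X)$ is the zero locus of the generic section of a very ample line bundle of class $\ell$.

\begin{lem}\label{gen}
Let $Y'$ be the zero locus of the generic section of a linear system on a scheme $Y$ of finite type, with base locus $Z$. Then, $\Ch_*(Y')$ is spanned by cycles on $Z$ and Gysin images of cycles on $Y$. If $Y$ is a smooth variety, then $Y'\setminus Z$ is a smooth variety or empty.
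\end{lem}
\begin{proof}
Over $k'$, the universal zero locus in $(Y\setminus Z)\times\Af^m$ is a vector bundle over $Y\setminus Z$, and $Y'\setminus Z$ is its generic fiber over $\Af^m$. Apply homotopy invariance and localization.
\end{proof}

Let $Z$ be a closed subset of a smooth projective variety $X$. A closed subset \emph{avoids} $Z$ if it contains no odd point of $Z$. A class in $\N^*(X)$ is \emph{trivial on} $Z$ if it has degree zero on all cycles supported on $Z$. Such classes form an ideal, and the condition is preserved by pullbacks.

\begin{rem}\label{avoid}
The class of an effective divisor that avoids $Z$ is trivial on $Z$. Conversely, by Lemma \ref{gen}, a generic divisor whose class is trivial on $Z$ avoids $Z$. Likewise, if $\ell_1\cdots\ell_c=0$, then generic divisors of classes $\ell_1,\dots,\ell_c$ have no common odd point.
\end{rem}

\begin{lem}\label{thick}
Fix a projective scheme $Z$ and an integer $n$. Let $Z\subset W$ be a closed embedding into a smooth projective variety of sufficiently large dimension. Given finitely many closed subsets $Y\subset W$ and a smooth projective variety $X$, there is a smooth hypersurface $W'\subset W$ containing $Z$ such that:
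\begin{enumerate}
\item $\Ch_*(Y\cap W')$ and $\Ch_*(Y\cap Z)$ have the same image in $\Ch_*(Y)$ for each $Y$,
\item $\Ch^i(X\times W)\rightarrow\Ch^i(X\times W')$ is surjective for $i\leq n$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the generic section of $\mathcal I_Z\otimes H^{\otimes2}$, with $H$ sufficiently ample. Being singular at $z\in Z$ imposes $\dim W-\dim T_zZ>\dim Z$ linear conditions, so $W'$ is smooth. Both claims follow from Lemma \ref{gen}: the first because the class of $W'$ is even, the second because $Z$ has codimension $>n$ in $W'$.
\end{proof}

From now on, $X$ is a smooth projective variety of dimension $d$ with an odd point, $F=k(X)$, and $A=A(F)$. Let $\mathrm{Div}(X)$ be the group of divisors mod 2, modulo the prime divisors $D$ with $A(k(D))=0$. Residues give a map $\dv:A_1\rightarrow\mathrm{Div}(X)$.

\begin{lem}\label{div}
The sequence $0\rightarrow A_1\rightarrow\mathrm{Div}(X)\rightarrow\N^1(X)\rightarrow0$ is exact.
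\end{lem}
\begin{proof}
By (F1) and (F3), only injectivity needs proof. Let $f\in F^\times$ have unramified class in $A_1$. After a modification, the components of odd multiplicity in the divisor of $f$ are smooth, and so have no odd points. Then, $f=s/g^2$, where $g$ is a rational section of a line bundle $L$, and $s\in H^0(L^{\otimes2})$ vanishes at no odd point. Let $(y:z)$ be the fiber coordinates of $\PP(L\oplus\cO)$, and consider the hypersurface
$$Y:\ \alpha(y^2+sz^2)+\beta yz=0,$$
with $(\alpha,\beta)\in H^0(H^{\otimes2})\oplus H^0(H^{\otimes2}\otimes L)$ generic and $H$ sufficiently ample. Its class is even and the base locus is $\{y=s=0\}$. By Lemma \ref{gen}, $Y$ has no odd point. Hence, its generic fiber over $X$ is a quadratic extension $F'/F$ with $A(F')=0$. Since $f$ is the norm of $y/gz\in F'$, its class vanishes.
\end{proof}

\begin{dfn}
An \emph{odd flag} of $F$ is a valuation $\nu$ of $F/k$ whose value group $\Gamma_\nu$ is $\Z^d$, ordered lexicographically, and whose residue field has odd degree over $k$. Its center on $X$ is an odd point. By (F4), it gives a homomorphism $A\rightarrow\Lambda(\Gamma_\nu/2)$, $u\mapsto u_\nu$. For closed $Z\subset X$, set
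$$I_Z=\{u\in A: u_\nu=0\text{ for all odd flags }\nu\text{ centered in }Z\},\qquad A_Z=A/I_Z.$$
\end{dfn}

These do not change under modifications. If $\nu$ is composed of a prime divisor $D$ and an odd flag $\nu'$ of $k(D)$, then $(\partial_Du)_{\nu'}$ is the coefficient of a uniformizer of $D$ in $u_\nu$.

\begin{dfn}
A \emph{configuration} $\Sigma$ consists of a finite-dimensional $\F$-vector space $V$, a finite family of linear forms $\tau_i$ on $V$, and a non-empty collection of sets of indices, called faces, which is closed under taking subsets. For a set of indices $\sigma$, let $\omega\mapsto\omega_\sigma$ be the map $\Lambda V\rightarrow\Lambda(x_i:i\in\sigma)$ sending $v$ to $\sum_{i\in\sigma}\tau_i(v)x_i$. Define
$$B(\Sigma)=\Lambda V/\{\omega:\omega_\sigma=0\text{ for all faces }\sigma\},\qquad S(\Sigma)=\F[h_i]\big/\big(\textstyle\sum_i\tau_i(v)h_i:v\in V\big).$$
Let $\fj(\Sigma)\subset S(\Sigma)$ be generated by the products $\prod_{i\in\sigma}h_i$ over non-faces $\sigma$, and put $R(\Sigma)=S(\Sigma)/\fj(\Sigma)$.

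A \emph{realization of $\Sigma$ along $Z$} is a family of effective divisors $D_i$ on $X$ such that $h_i\mapsto[D_i]$ defines a homomorphism $\rho:S(\Sigma)\rightarrow\N^*(X)$, and $\sigma(p)=\{i:p\in D_i\}$ is a face for each odd point $p\in Z$. For $Z=X$ we simply speak of a \emph{realization}.
\end{dfn}

For a realization along $Z$, the ideal $\rho(\fj(\Sigma))$ is trivial on $Z$. By Lemma \ref{div}, there is a unique homomorphism $\iota:\Lambda V\rightarrow A$ with $\dv\iota(v)=\sum\tau_i(v)D_i$. If $x_i$ is a local equation of $D_i$, then $\iota(v)-\sum\tau_i(v)\{x_i\}$ is locally the class of a unit. So $\iota$ is compatible with pullback along morphisms whose image lies in no $D_i$, and
\begin{equation}\label{loc}
\iota(\omega)_\nu=\omega_{\sigma(p)}(\nu(x_i))
\end{equation}
for every odd flag $\nu$ centered at $p$. In particular, $\iota$ induces $B(\Sigma)\rightarrow A_Z$.

Suppose that $Z$ has an odd point. A simple normal crossings divisor $D=\bigcup D_i$ then realizes along $Z$ its \emph{tautological configuration}: $V=\uA_1(X\setminus D)$, $\tau_i$ is the residue along $D_i$, and the faces are the subsets of the $\sigma(p)$ for odd $p\in Z$. At each such $p$ there are odd flags, beginning with any prescribed $D_i$ through $p$, for which the $\nu(x_i)$ are part of a basis of $\Gamma_\nu$. Thus, in this case $B(\Sigma)\rightarrow A_Z$ is injective. By resolution of singularities, $A_Z$ is the filtered union of these subalgebras, taken over all modifications.

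\begin{rem}\label{supp}
An element $b\in A_1$ lies in $I_Z$ if and only if, on some modification, $\dv b$ is represented by an effective divisor that avoids $Z$. Indeed, this condition is sufficient by (\ref{loc}). Conversely, make the components of $\dv b$ smooth. If one of them contained an odd point of $Z$, an odd flag beginning with that component would detect $b$.
\end{rem}

\begin{prop}\label{pure}
The following hold:
\begin{enumerate}
\item $I_X=0$,
\item $H^i(X,\uA_n)=0$ for $i\neq n$,
\item each class in $\N^*(X)$ becomes a polynomial in divisor classes on a modification.
\end{enumerate}
\end{prop}
\begin{proof}
We argue by induction on the degree $n$, the case $n=0$ being clear. If $u\in I_X$ has degree $n$, its residues vanish by induction. So (1) in degree $n$ follows from (2) for $i=0$. We therefore treat $i=0$ first, and use (1) in degree $n$, for all varieties, when $i>0$.

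Represent $u\in H^i(X,\uA_n)$ by a cocycle $(u_\alpha)$ on a Zariski hypercover built from finitely many open sets $U_\alpha$. For $i=0$, use the trivial hypercover. Pullback to a modification is injective on cohomology. So we may assume that there is a simple normal crossings divisor $D$, with tautological configuration $\Sigma$ along $X$, such that $X\setminus U_\alpha=\bigcup_{l\in J_\alpha}D_l$ and $u_\alpha=\iota(\omega_\alpha)$. Since $u_\alpha$ is unramified along $D_l$ for $l\notin J_\alpha$, for each face $\sigma$ the form $(\omega_\alpha)_\sigma$ involves only the $x_l$ with $l\in J_\alpha$.

Write $\cO(D_l)$ as the pullback of $\cO(1,-1)$ from a product of two projective spaces. Its canonical section maps $X$ to $\PP(\cO\oplus\cO(1,-1))$, and $D_l$ is the pullback of the zero section. Taking the product over $l$, and with a large projective space, we embed $X$ into a tower of projective bundles $W$ carrying divisors that restrict to the $D_l$. Apply Lemma \ref{thick} to $X\subset W$, to $W$ itself and to all intersections of these divisors. By part (1) of that lemma, they cut out a realization $(D'_l)$ of $\Sigma$ on $W'$, with a homomorphism $\iota'$ that restricts to $\iota$.

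Let $W''\supset X$ be the complement in $W'$ of those intersections of the $D_l'$ that miss $X$. They have no odd points, so $W'$ and $W''$ have the same Gersten complex. The sets $U'_\alpha=W''\setminus\bigcup_{l\in J_\alpha}D'_l$ form a hypercover of $W''$, because every point of $W''$ lies on the same divisors as some point of $X$. Consider the residue of $\iota'(\omega_\alpha)$ along a prime divisor meeting $U'_\alpha$. It vanishes at all odd flags by (\ref{loc}), and so it is zero by induction. If $i>0$, the cocycle condition holds in $B(\Sigma)$, hence on $W'$ by (1). We conclude that $u$ is the restriction of a class $u'\in H^i(W',\uA_n)$.

For $i=n$, Lemma \ref{thick}(2) now gives (3). That lemma also shows that $\N^d(X\times W')$ is spanned by external products. By duality, so is $\N_d(X\times W')$. Write the graph of $X\rightarrow W'$ as $\sum a_s\times b_s$ in this group. By (F3), $u=\sum a_s\cdot\pi_*(b_su')$, where $\pi:W'\rightarrow\spec(k)$. Since $E^{**}(k)=\F$, this vanishes for $i\neq n$.
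\end{proof}

Part (3) is also a consequence of the blow-up techniques of \cite{V}.

\section{Surgery on numerical Chow rings}

In this section we change homomorphisms to $\N^*(X)$ by classes that appear on modifications of $X$. Let $S$ be a polynomial $\F$-algebra on finitely many generators of degree 1, let $\fj\subset S_+$ be an ideal generated by products of linear forms, and put $R=S/\fj$.

\begin{dfn}
A \emph{bubble} of dimension $c\geq1$ for $R$ is a modification $P\rightarrow\PP^c$ with a homomorphism $\eta:R\rightarrow\N^*(P)$ such that $f\cdot\eta(R_1)=0$, where $f$ is the hyperplane class. Its \emph{degree} is the linear form $\deg\eta$ on $R_c$.
\end{dfn}

\begin{lem}\label{free}
Every linear form on $S_c$ is the degree of a bubble for $S$.
\end{lem}
\begin{proof}
Let $S=\F[h_1,\dots,h_n]$. We use divisors lying over rational points of $\PP^c$. Degrees over distinct points add, so it suffices to treat the form dual to a monomial $h^\mu$. Divide local coordinates at a point into blocks of sizes $\mu_1,\dots,\mu_n$. Let $\mathcal I_i$ be generated by the $i$-th block and the square of the maximal ideal. Principalize these ideals, and let $\eta(h_i)$ be the divisor defined by $\mathcal I_i$. Up to sign, $\deg\eta(h^{\mu'})$ is the local intersection number of general elements of the ideals, with $\mu'_i$ of them taken from $\mathcal I_i$. After linear combinations, their initial forms are independent linear forms and $m=\sum_i\max(\mu'_i-\mu_i,0)$ general quadrics. The number is therefore $2^m$, which is odd exactly when $\mu'=\mu$.
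\end{proof}

\begin{lem}\label{insert}
Let $(P,\eta)$ be a bubble of dimension $c$ and degree $\lambda$, and let $Z\subset X$ be closed. Suppose that $z=\ell_1\cdots\ell_c$ is a non-zero product of classes in $\N^1(X)$ with $z\ell_s=0$ for all $s$. Then, there are a modification $X'\rightarrow X$ and a dominant morphism $g:X'\rightarrow P$ such that $\eta'=g^*\eta$ satisfies:
\begin{enumerate}
\item $\eta'(r)=\lambda(r)z$ for $r\in R_c$, and $\eta'(R_{>c})=0$,
\item $y\cdot\eta'(R_1)=0$ for all $y\in\N^*(X)$ with $yz=0$,
\item if $z$ is trivial on $Z$, then so is $\eta'(R_1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose very ample $L_s$ of class $\ell_s$, and cut out $X'\subset X\times P$ by generic elements of $H^0(L_s)\otimes H^0(\PP^c,\cO(1))$, for $1\leq s\leq c$. This is a smooth variety. It is birational to $X$, since $c$ generic hyperplanes in $\PP^c$ meet in one generic point. By Lemma \ref{gen}, a class on $X\times P$ vanishes in $\N^*(X')$ as soon as it is killed by $[X']=\prod(\ell_s+f)$. We have $(f^c-z)[X']=0$, which gives (1). For $r\in R_1$ we have $\eta(r)[X']=\eta(r)z$, which gives (2). The same formula gives (3), by Lemma \ref{gen} applied to $Z\times P$.
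\end{proof}

Now let $\rho:S\rightarrow\N^*(X)$ be a homomorphism with $\rho(\fj)\neq0$, and let $c$ be the largest degree with $\rho(\fj_c)\neq0$. Choose a product of linear forms $q\in\fj_c$ with $z=\rho(q)\neq0$, and a linear form $\psi$ on $\N^c(X)$ with $\psi(z)=1$. Note that $z\rho(S_1)=0$. Apply Lemma \ref{insert} to $z$ and to a bubble of degree $\psi\circ\rho$. Then, $\eta'$ is orthogonal to $\rho$. We call the passage from $\rho$ to $\rho+\eta'$ a \emph{surgery}. The new homomorphism agrees with $\rho$ above degree $c$, and sends $r\in S_c$ to $\rho(r)+\psi(\rho(r))z$. So the image of $\fj_c$ has smaller dimension, and finitely many surgeries kill $\fj$.

\begin{prop}\label{surg}
The following hold:
\begin{enumerate}
\item Every linear form on $R_c$, $c\geq1$, is the degree of a bubble for $R$.
\item If $\rho:S\rightarrow\N^*(X)$ sends $\fj$ to classes trivial on $Z$, then on a modification there is $\rho'$ with $\rho'(\fj)=0$ such that $(\rho'-\rho)(S_1)$ is trivial on $Z$.
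\item If $\rho:R\rightarrow\N^*(X)$ vanishes in degree $d=\dim X$, then it can be made zero on $R_+$ in finitely many steps. Each step adds, on a modification, an orthogonal homomorphism pulled back along a dominant morphism to a variety of dimension $<d$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), start with a bubble for $S$ of the given degree. It kills $\fj_{\geq c}$, since $\N^c(P)=\F$. Kill the rest of $\fj$ by surgeries. They do not affect degree $c$. They preserve orthogonality to $f$ by Lemma \ref{insert}(2), because $fz=0$ at each step. Part (2) follows from Lemma \ref{insert}(3). For (3), perform surgeries with respect to the ideal $S_+$. The forms $\psi\circ\rho$ factor through $R$, so by (1) we can use bubbles for $R$. All of them have dimension $<d$.
\end{proof}

\section{Moving divisors}

We will prove the following statement by induction on $w$. It is clear for $w\leq1$.

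\begin{itemize}
\item[$(\mathrm L_w)$] For every smooth projective variety $X$ and every closed $Z\subset X$ with an odd point, the modules $\F$ and $A_Z$ are $w$-linear over $A(k(X))$.
\end{itemize}

In this section and the next, we fix $j\geq2$ and assume $(\mathrm L_{j-1})$.

A \emph{move} between two realizations of $\Sigma$ along $Z$ replaces one divisor, say $D_1$, by a divisor $D_1'$ with the same class in $\N^1(X)$. A generic $D'_1$ is always allowed, by Remark \ref{avoid} applied to the sets $Z\cap\bigcap_{i\in\sigma\setminus\{1\}}D_i$ for non-faces $\sigma\ni1$. Hence, any two realizations along $Z$ with the same $\rho$ are connected by moves, through a realization by generic divisors.

Given a move, put $\Delta=D_1+D_1'$ and $Z_1=Z\cap\Delta$, and let $e\in A_1$ have divisor $\Delta$. Then, $eI_{Z_1}\subset I_Z$, and the new homomorphism is $\iota'(v)=\iota(v)+\tau_1(v)e$. The formula $v\mapsto\iota(v)+\tau_1(v)\epsilon$ defines a homomorphism
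$$\widetilde\iota:B(\Sigma)\rightarrow A_Z\ltimes A_{Z_1}.$$
Indeed, at an odd flag centered at $p\in Z_1$, it is given by (\ref{loc}) for the face $\sigma(p)\cup\{1\}$, with $\nu(x_1)+\epsilon$ in place of $\nu(x_1)$. We recover $\iota$ and $\iota'$ by setting $\epsilon=0$ and $\epsilon=e$. So, for $x\in H_{i,j}(B(\Sigma))$, the difference $\iota'_*x-\iota_*x$ is the image, under $\epsilon\mapsto e$, of the part of $\widetilde\iota_*x$ of positive degree in $\epsilon$.

\begin{prop}\label{rigid}
Let $x\in H_{i,j}(B(\Sigma))$ with $i<j$. For a realization of $\Sigma$ on $X$, the class $\iota_*x\in H_{i,j}(A)$ depends only on $\rho:R(\Sigma)\rightarrow\N^*(X)$.
\end{prop}
\begin{proof}
Here $Z=X$ and $A_Z=A$. By Lemma \ref{triv} and $(\mathrm L_{j-1})$, the group $H_{i,j}(A\ltimes A_\Delta)$ has no part of positive degree in $\epsilon$.
\end{proof}

We write $\rho(x)$ for this class. It is defined for every homomorphism $\rho:R(\Sigma)\rightarrow\N^*(X)$, since generic divisors of classes $\rho(h_i)$ form a realization.

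\begin{lem}\label{lift}
For a move along $Z$ and $x\in H_{i,j}(B(\Sigma))$ with $i\leq j$, the class $\iota'_*x-\iota_*x$ lies in the image of $H_{i,j}(A)\rightarrow H_{i,j}(A_Z)$.
\end{lem}
\begin{proof}
We may assume that $Z_1$ has an odd point, as otherwise $\iota=\iota'$. By Lemma \ref{triv}, the relevant part of $\widetilde\iota_*x$ is made of classes in $H_{**}(A_Z)$ and finitely many classes $y\in H_{**}(A_Z,A_{Z_1})$, all of weight $<j$. By Lemma \ref{large}(1), they lift to $H_{**}(A)$ and $H_{**}(A,A_{Z_1})$ respectively. We will find an ideal $I\subset I_{Z_1}$ such that the classes $y$ lift to $H_{**}(A,A/I)$, and an element $\widetilde e\in A_1$ with $\widetilde eI=0$ and $\widetilde e-e\in I_Z$. This suffices: the relevant part of $\widetilde\iota_*x$ then lifts to $H_{i,j}(A\ltimes A/I)$, and we apply $\epsilon\mapsto\widetilde e$.

Classes of weight 0 lift for any $I$. In weight $w>0$, a lift of $y$ lies in $H_{w,w}(A,A_{Z_1})=H_{w-1,w}(A,I_{Z_1})$. It is a cycle in $(I_{Z_1})_1\otimes A_1^{\otimes(w-1)}$, and so involves finitely many $b_s\in(I_{Z_1})_1$. By Remark \ref{supp}, we may represent $\dv b_s$ by an effective divisor $B_s$ that avoids $Z_1$. Put $B=\sum B_s$, and principalize the ideal of $B\cap\Delta$. We get effective divisors with
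$$\Delta=\Delta'+G,\qquad B=B'+G,\qquad\Delta'\cap B'=\emptyset.$$
The divisor $G$ avoids $Z$, so $I_{\Delta'}\subset I_{Z_1}$. Write $B_s=B_s'+G_s$ with $B'_s$ supported on $B'$ and $G_s$ on $G$. A generic divisor $C_s$ of class $[G_s]=[B'_s]$ avoids both $Z$ and $\Delta'$. The decomposition $\dv b_s=(G_s+C_s)+(B'_s+C_s)$ shows that $b_s\in I_Z+I_{\Delta'}$.

Now $I_Z\cap I_{\Delta'}=I_{Z\cup\Delta'}$, and $H_{w-2,w}(A,I_{Z\cup\Delta'})=0$ by $(\mathrm L_{j-1})$. By the Mayer-Vietoris sequence, each of our cycles is a sum of a cycle for $I_Z$ and a cycle for $I_{\Delta'}$. The former vanishes over $A_Z$, so we discard it. The latter cycles involve finitely many $b'\in(I_{\Delta'})_1$, and we let $I$ be the ideal they generate.

Pass to a modification on which the divisors of the $b'$ avoid $\Delta'$. A generic divisor $C$ of class $[\Delta']=[G]$ avoids these divisors, and also $Z$. Let $\widetilde e$ have divisor $\Delta'+C$. Then, $\widetilde e-e$ has divisor $G+C$, so it lies in $I_Z$. At each odd flag, either $\widetilde e$ or $b'$ vanishes. Hence, $\widetilde eb'=0$ by Proposition \ref{pure}(1).
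\end{proof}

\begin{prop}\label{modules}
If $\F$ is $j$-linear over $A$, then so is $A_Z$.
\end{prop}
\begin{proof}
By Lemma \ref{large}(2), we have to show that $H_{i,j}(A)\rightarrow H_{i,j}(A_Z)$ is surjective. Write a class in the target as $\iota_*x$ for a tautological realization $(D_l)$ along $Z$. Take $\rho'$ from Proposition \ref{surg}(2), and add to $D_l$ a generic divisor of class $(\rho'-\rho)(h_l)$. The added divisors avoid $Z$. So we get a realization along $Z$ with the same map to $A_Z$, and with classes $\rho'(h_l)$. By Lemma \ref{lift}, we may move it to generic divisors. Since $\rho'(\fj(\Sigma))=0$, these form a realization along all of $X$, and then $B(\Sigma)\rightarrow A_Z$ factors through $A$.
\end{proof}

\section{Syzygies and intersection numbers}

Suppose that $H_{i,j}(A(F))\neq0$ for some $i<j$ and some $F$. Choose $i$ minimal, and write $T(F)=H_{i,j}(A(F))$, with $T(F)=0$ if $F$ is not isotropic. Then, choose a smooth projective variety $X_0$ of minimal dimension $d$ with $T_0=T(k(X_0))\neq0$. By (F2), $d\geq1$. The goal of this section is to map $T(F)$ to $T_0$ for every function field of dimension $d$.

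A \emph{datum} is a configuration $\Sigma$ with a primitive element $x\in H_{i,j}(B(\Sigma))$. By $(\mathrm L_{j-1})$, all elements of $T(F)$ are primitive. Since homology commutes with filtered unions, $T(F)$ is the colimit of the spaces of primitive elements of $H_{i,j}(B(\Sigma))$ over tautological configurations.

\begin{lem}\label{cob}
Let $(\Sigma,x)$ be a datum, and $\rho,\rho':R(\Sigma)\rightarrow\N^*(X)$ homomorphisms.
\begin{enumerate}
\item If $\rho$ and $\rho'$ are orthogonal, then $(\rho+\rho')(x)=\rho(x)+\rho'(x)$.
\item If $\dim X=d$, then $\rho(x)$ depends only on the linear form $\deg\rho$ on $R(\Sigma)_d$. Every linear form occurs on a modification, and the dependence is additive.
\end{enumerate}
\end{lem}
\begin{proof}
Take generic realizations $(D_l)$ and $(D'_l)$. In (1), each $D_l$ avoids each $D'_m$, so $\iota$ and $\iota'$ are orthogonal by Proposition \ref{pure}(1). The divisors $D_l+D'_l$ realize $\rho+\rho'$ and induce $\iota+\iota'$. Now apply Lemma \ref{orth}.

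For (2), suppose first that $\deg\rho=0$. The homomorphisms added in Proposition \ref{surg}(3) send $x$ to zero, by minimality of $d$. So does the trivial homomorphism, which is realized by empty divisors. By (1), we get $\rho(x)=0$.

After blowing up an odd point, there is a divisor class $\ell$ with $\deg\ell^d=1$. Apply Proposition \ref{surg}(1) and Lemma \ref{insert} to $z=\ell^d$. We obtain, on a modification, a homomorphism $\eta'$ of any prescribed degree that is orthogonal to all homomorphisms to $\N^*(X)$. If $\deg\rho=\deg\rho'=\deg\eta'$, then $\rho+\eta'$ and $\rho'+\eta'$ have degree zero. Hence, $\rho(x)=\eta'(x)=\rho'(x)$. Additivity follows from (1) in the same way.
\end{proof}

For a linear form $\lambda$ on $R(\Sigma)_d$, put $\Phi(x,\lambda)=\rho(x)\in T_0$, where $\rho$ is any homomorphism of degree $\lambda$ on a modification of $X_0$. This is bilinear.

\begin{prop}\label{phi}
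For every smooth projective $Y$ of dimension $d$, there is a unique linear map $\phi:T(k(Y))\rightarrow T_0$ such that
$$\phi(\rho(x))=\Phi(x,\deg\rho)$$
for all data $(\Sigma,x)$ and all $\rho$ on modifications of $Y$. For $Y=X_0$ it is the identity. For a finite extension $F'/k(Y)$, we have $\phi(y_{F'})=[F':k(Y)]\phi(y)$.
\end{prop}
\begin{proof}
We may assume that $Y$ has an odd point. Let $(D_l)$ realize $\rho$. Take a simple normal crossings divisor $\bigcup D'_m$ on a modification such that $D_l=\sum n_{lm}D'_m$, and let $\Sigma'$ be its tautological configuration, with homomorphism $\rho'$. We get maps $B(\Sigma)\rightarrow B(\Sigma')$ and $R(\Sigma)\rightarrow R(\Sigma')$. Let $x'$ be the image of $x$. The same sums $\sum n_{lm}D'_m$ turn any realization of $\Sigma'$, on any variety, into a realization of $\Sigma$, compatibly with these two maps. Applying this on a modification of $X_0$, we find $\Phi(x,\deg\rho)=\Phi(x',\deg\rho')$. So the formula defines a map on the colimit over tautological configurations, and then holds for all data. The last claim follows because pullback to $F'$ multiplies $\deg\rho$ by the degree of the extension.
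\end{proof}

\section{Isotropic motives of Eilenberg-MacLane spaces}

This section does not depend on the induction hypothesis. We work with cdh-sheaves on schemes of finite type over $k$, or equivalently on smooth ones \cite{Vo}, and extend them to other $k$-schemes by continuity. Equivalences are detected on henselian valuation rings \cite{GK}, \cite{EHIK}. On smooth varieties, the cdh and Zariski cohomology of $\uA_n$ agree \cite{FV}.

Let $\cP$ be the category of smooth projective varieties, and let $\gamma^*$ be the colimit-preserving functor from presheaves on $\cP$ to cdh-sheaves that extends the Yoneda embedding. For a henselian valuation ring $\cO$ with fraction field $F$, the valuative criterion gives
$$(\gamma^*\cG)(\cO)=\colim_{\spec(F)\rightarrow X}\cG(X).$$
By resolution of singularities this colimit is filtered, so $\gamma^*$ is exact. If $F$ is finitely generated, its smooth projective models are cofinal.

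\begin{dfn}
A sheaf of sets $\cG$ is \emph{proper} if $\cG(\cO)\rightarrow\cG(F)$ is bijective for all henselian valuation rings $\cO\supset k$ with fraction field $F$.
\end{dfn}

\begin{lem}\label{proper}
Let $\cG$ be a proper sheaf.
\begin{enumerate}
\item The map $\gamma^*(\cG|_\cP)\rightarrow\cG$ is an isomorphism.
\item The generic value of a section on a smooth variety determines its values at all points.
\item If $\cG$ is a sheaf of $\F$-vector spaces, then $\Hom(\cG,\uA_d[d+n])$ vanishes for $n<0$. For $n=0$, it is the space of natural linear maps $\cG|_\cP\rightarrow\N^d$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cO$ be any valuation ring. On the small Nisnevich site of $\cO$, the map from $\cG$ to the direct image of its generic fiber is bijective on stalks. So $\cG(\cO)=\cG(F)$. For finitely generated $F$, it follows that $\cG$ induces the constant sheaf $\cG(F)$ on the Riemann-Zariski space of $F/k$. This space is irreducible, and by quasi-compactness the global sections are $\colim\cG(X)$, taken over the models of $F$. This proves (1). For (2), note that each point of a smooth variety is the center of a valuation of the function field with the same residue field. Finally, $R\Gamma(X,\uA_d[d])=\N^d(X)$ for $X\in\cP$ by Proposition \ref{pure}. So (3) follows from (1) by adjunction.
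\end{proof}

Let $\cD$ be the $\infty$-category of $E$-modules, with unit $\un$, and write $\{d\}$ for $\Sigma^{2d,d}$. It is $\F$-linear. The functor $X\mapsto E\wedge\Sigma^\infty_+X$ extends to symmetric monoidal colimit-preserving functors $M$ on sheaves of spaces and on complexes of sheaves of $\F$-vector spaces. For such a complex,
$$\Hom(M(\cG),\un\{d\}[n])=\Hom(\cG,\uA_d[d+n]).$$
By duality and Proposition \ref{pure}, there are no maps of non-zero degree between the compact generators $M(X)\{d\}$, $X\in\cP$. Hence, $\cD$ has a $t$-structure whose heart consists of additive presheaves on numerical motives. We index it homologically. Tensor products of connective objects are connective. The objects $\un\{d\}$ are projective in the heart. They are also simple, by non-degeneracy of the degree pairing. We identify their direct sums, the \emph{Tate objects}, with vector spaces graded by the twist $d$.

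By (F3), the motivic Steenrod operation $Sq^{2n}$ induces a map $E\rightarrow\Sigma^{2n,n}E$. So the mod 2 Steenrod algebra acts on $\N^*$. For a product of projective spaces $W$, this is the usual action on $\N^*(W)=H^*(W(\mathbb R),\F)$.

\begin{prop}\label{null}
Let $W$ be a product of projective spaces, and $\fa\subset\N^*(W)$ an ideal closed under Steenrod operations. Put $W_\fa=\gamma^*\{f:X\rightarrow W\mid f^*\fa=0\}\subset W$. Then, $M(W_\fa)\rightarrow M(W)$ is the inclusion of the Tate subobject $\fa^\perp\subset\N_*(W)$.
\end{prop}
\begin{proof}
Call a closed subscheme of $W\times\PP^N$ \emph{good} if all its cycles push forward into $\fa^\perp$. Equivalently, all its points map to $W_\fa$. Let $G\subset W_\fa\times\PP^\infty$ be the filtered union of the good subschemes.

We first show that $M(G)\simeq M(W_\fa\times\PP^\infty)$. The sheaf $W_\fa$ is the colimit of the varieties $f:X\rightarrow W$ with $f^*\fa=0$, so we may check this after base change to such an $X$. Embed $X\subset\PP(V')$. By Zariski descent, we may restrict further to an open $U\subset X$ on which $\cO(1)$ is trivial. Given a good $Z\subset W\times\PP(V)$, let $Z'\subset W\times\PP(V\oplus V\otimes V')$ be the union of $Z$ and of the loci
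$$\{(f(x),[0:v\otimes x])\},\qquad\{(f(x),[\alpha v:\beta v\otimes x]):(f(x),[v])\in Z\}.$$
It is closed. It is good, because every point of $Z'\setminus Z$ lifts to $X$. Over $U$, we may regard $x$ as a vector, and $[v]\mapsto[0:v\otimes x]$ gives the middle arrow in
$$Z\times_WU\rightarrow\PP(V)\times U\rightarrow Z'\times_WU\rightarrow\PP(V\oplus V\otimes V')\times U.$$
Both composites of two consecutive arrows are $\Af^1$-homotopic to the inclusions, through $[(1-t)v:tv\otimes x]$. Passing to the colimit proves the claim.

By Lemma \ref{thick}(1), each good subscheme lies in a good smooth hypersurface $W'$ of $W\times\PP^N$, for large $N$. So $M(G)$ is in the heart. By Lemma \ref{thick}(2) and duality, for given $X$ and $n$ we can make $\N_n(X\times W')\rightarrow\N_n(X\times W\times\PP^N)$ injective. So $M(G)$ is a subobject of $M(W\times\PP^\infty)$. Therefore, $M(W_\fa)$ is a subobject of $M(W)$, clearly contained in $\fa^\perp$.

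It remains to obtain each $z\in\fa^\perp$ from a smooth projective variety all of whose cycles push forward into $\fa^\perp$. By Thom's theorem \cite{Th}, $\mathrm{MO}\rightarrow\mathrm H\F$ has a section. It gives a bordism class of $W(\mathbb R)$ representing $z$, all of whose Stiefel-Whitney numbers in $H_*(W(\mathbb R),\F)$ are Steenrod operations applied to $z$. These lie in $\fa^\perp$. The bordism group is spanned by products of linear subspaces with projective spaces and Milnor hypersurfaces. The same varieties over $k$ give a smooth projective $f:Y\rightarrow W$, of pure dimension $n$ say, such that $f_*[Y]=z$ and $f_*$ sends all polynomials in the Chern classes of $Y$ into $\fa^\perp$.

Let $Y_1$ be the flag bundle of $T_Y$, with Chern roots $x_1,\dots,x_n$. Embed it in $W_1=W\times(\PP^N)^{n+1}$ by very ample line bundles with classes $x_1,\dots,x_n,0$ mod 2, where $N+1$ is a large power of 2. Then, the image of $[Y_1]\cdot\Ch^*(W_1)$ in $\N_*(W)$ contains $z$ and lies in $\fa^\perp$. Since $c(T_{\PP^N})=1$, the total Chern class of the normal bundle is a product of factors $1+a_s$, with $a_s\in\Ch^1(W_1)$, whose number does not depend on $N$. So, if $r$ is the codimension, we can write it as $\prod_{s=1}^{r-1}(1+a_s)$. On the blow-up of $W_1$ along $Y_1$, with exceptional class $\zeta$, the key formula \cite[Proposition 6.7]{Fu} shows that the pullback of $[Y_1]$ is $\zeta\prod_s(\zeta+a_s)$. Let $Y'$ be the intersection of generic divisors of these $r$ classes. By Lemma \ref{gen} and the projection formula, the image of $\Ch_*(Y')$ in $\Ch_*(W_1)$ is $[Y_1]\cdot\Ch^*(W_1)$. So $Y'$ is the required variety.
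\end{proof}

Let $K_a$ be the simplicial sheaf of $\F$-vector spaces corresponding to $\uA_a[a]$.

\begin{thm}\label{em}
Let $a\geq1$, and let $V$ be a finite-dimensional $\F$-vector space. The motive of the sheaf of spaces $K_a\otimes V$ is a Tate object of the heart, dual to the topological cohomology $H^*(K(V,a),\F)$, naturally in $V$.
\end{thm}
\begin{proof}
By Serre \cite{Se}, the Hopf algebra $H=H^*(K(\Z/2,a),\F)$ is polynomial on primitive classes $g_1,g_2,\dots$, which are Steenrod operations applied to the fundamental class. These operations are additive. So, by the K\"unneth formula, it suffices to show for $V=\F$ that they freely generate the dual of $M(K_a)$.

We first treat the sheaf of sets $Y=\gamma^*\N^a$. Let $W_n=(\PP^\infty)^{an}$, with polynomial Chow ring $S_n$. The class $u_n=\sum_{s=1}^nx_{s1}\cdots x_{sa}$ defines maps $W_n\rightarrow Y$ and $H\rightarrow S_n$. By Proposition \ref{pure}(3), $Y$ is the union of the images of the $W_n$. The terms of the \v Cech nerve of $W_n\rightarrow Y$ are colimits of sheaves covered by Proposition \ref{null}. Their motives are dual to the terms $S_n\otimes_H\dots\otimes_HS_n$ of the Amitsur complex.

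We claim that, for fixed $r$ and large $n$, the elements $g_1(u_n),\dots,g_r(u_n)$ form a regular sequence. The primitives of $H$ inject into $S_1$ \cite{Se}. Hence, $H$ injects into $\prod_nS_n$, as an element of least degree in the kernel would be primitive. So, for some $n_0$, the map $\Af^{an_0}\rightarrow\Af^r$ given by the $g_l(u_{n_0})$ is dominant, and thus flat on a dense open set $U$. For $n\geq rn_0$, the map $\Af^{an}\rightarrow\Af^r$ is a sum of $r$ copies of this map in separate variables and of a map in the remaining variables. It is flat wherever one of the $r$ components lies in $U$. The remaining locus has codimension $\geq r$. So the fiber over the origin has codimension $r$, as claimed. Consequently, $S_n$ is free over $\F[g_1,\dots,g_r]$, and the Amitsur complex resolves $H$ in a range of twists that grows with $n$. We conclude that $M(Y)$ is the Tate object dual to $H$.

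By Proposition \ref{pure}, the restriction of $K_a$ to $\cP$ is $\N^a$. So we have a counit $Y\rightarrow K_a$. The map $M(Y)\rightarrow M(K_a)$ is a split monomorphism, because the Steenrod operations, and hence all classes in $H$, are defined on $K_a=\Omega^\infty\Sigma^{2a,a}E$.

To see that it is a split epimorphism, let $Q$ be the disjoint union of the smooth projective varieties without odd points. Let $\cG$ be the simplicial sheaf corresponding to the augmented \v Cech complex with terms
$$\F^{tr}(\PP^a\times Q^n)/\F^{tr}(\PP^{a-1}\times Q^n),\qquad n\geq0.$$
By the cancellation theorem and \cite{RO}, its $\Af^1$-localization is $\Omega^\infty\Sigma^{2a,a}\hz_k^{iso}$. This retracts onto $K_a$ by (F3), so $M(\cG)\rightarrow M(K_a)$ is a split epimorphism. The terms of $\cG$ are proper, since a zero-cycle on a projective variety over the fraction field of a valuation ring extends uniquely to a finite flat cycle. By Lemma \ref{proper}(1) and adjunction, $\cG\rightarrow K_a$ factors through $Y$.
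\end{proof}

Consider $\cA=\F\oplus\bigoplus_{a>0}\uA_a[a]$. There are no signs in characteristic 2, so this is a commutative differential graded algebra with zero differential. We call $a$ the weight. Put $\cM=M(\cA)$, a weight-graded $E_\infty$-algebra in $\cD$.

\begin{prop}\label{homology}
The algebra $\cM$ is connective, its homology objects are Tate, and they vanish in odd degrees. The algebra $J=H_0\cM$ is the polynomial ring $\F[\xi_0,\xi_1,\dots]$, with $\xi_r$ of weight 1 and twist $2^r$. For $n>0$ of 2-adic valuation $v$, the $J$-module $H_{2n}\cM$ is isomorphic to the ideal $(\xi_0,\dots,\xi_v)$.
\end{prop}
\begin{proof}
Let $\mathcal F$ be the category of functors from finite-dimensional to arbitrary $\F$-vector spaces, extended to all vector spaces by filtered colimits. Applying a functor degreewise to $K_a$, and then applying $M$, gives a symmetric monoidal, right $t$-exact functor $\Psi_a:\cD(\mathcal F)\rightarrow\cD$ with $\Psi_a(\Id)=\cM_a$. Theorem \ref{em} computes $\Psi_a$ on the projective generators $\F[\Hom(V,-)]$. So $\cM_a$ has Tate homology, and $H_n\cM_a$ is dual to
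$$\ext^n_{\mathcal F}(\Id,\Sym(\Omega_a\otimes-)),$$
where $\Omega_a$ is spanned by the generators $g_l$. We use the following results of \cite{FLS}. The groups $\ext^*(\Id,G\otimes G')$ vanish if $G(0)=G'(0)=0$ (Pirashvili's lemma). The group $\ext^n(\Id,\Sym^m)$ is $\F$ if $m=2^h$ and $2^{h+1}$ divides $n$, and is zero otherwise. The Frobenius $\Id\rightarrow\Sym^{2^h}$ induces a surjection on $\ext^*(\Id,-)$.

In particular, the odd homology vanishes, and $J_a$ is dual to the span of the $g_l^{2^h}$. This is the free unstable module $F(a)$. The dual of the product $J_1^{\otimes a}\rightarrow J_a$ is evaluation on $x_1\cdots x_a$, which identifies $F(a)$ with the symmetric tensors in $F(1)^{\otimes a}$ \cite[Section 1.6]{Sc}. Hence, $J=\Sym(J_1)$, and $J_1$ has the basis $\xi_r$ dual to the $x^{2^r}$.

Let $e_n$ generate $\ext^{2n}(\Id,\Id)$. Composition with $e_n$ maps $F(a)$ onto the dual of $H_{2n}\cM_a$, and the kernel consists of the $2^{v+1}$-th powers. Dually, $\Psi_a(e_n)$ identifies $H_{2n}\cM_a$ with the weight $a$ part of $(\xi_0,\dots,\xi_v)$. To see that this is $J$-linear, note that multiplication by a section of $K_1$ is a linear map $K_a\rightarrow K_{a+1}$. This yields a natural transformation $\Psi_a\otimes M(K_1)\rightarrow\Psi_{a+1}$, which commutes with $e_n$. On $\Id$ it is the product, through the surjection $M(K_1)\rightarrow J_1$.
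\end{proof}

\section{The Koszul property}

We now combine the two halves of the argument. For a weight-graded $E_\infty$-algebra $C=\un\oplus\bigoplus_{w>0}C_w$, let $\LL(C)=\bigoplus_w\LL_w(C)$ denote its derived indecomposables. Put $\LL(C'/C)=\cof(\LL(C)\rightarrow\LL(C'))$ and $\BB C=\un\otimes_C\un$. The functor $\LL$ is a left adjoint, so
$$\LL(\BB C)=\LL(C)[1],\qquad\LL(C'/C)=\LL(C'\otimes_C\un).$$
These constructions commute with $M$ and with stalks. We need a standard Hurewicz estimate, for complexes of vector spaces and in $\cD$.

\begin{lem}\label{hur}
If $C_w$ is concentrated in degrees $\geq2w$ for all $w<j$, then the fiber of $C_j\rightarrow\LL_j(C)$ is concentrated in degrees $\geq2j$. This map kills products of classes of positive weight.
\end{lem}
\begin{proof}
Compute $\LL(C)$ by the monadic resolution. In weight $j$, its term in simplicial degree 0 is $C_j$. The normalized terms of positive degree are built from homotopy orbits of tensor products of pieces of lower weight. So the cofiber is concentrated in degrees $>2j$. The second claim holds since $C\rightarrow\un\oplus\LL(C)$ is a map to a trivial square-zero algebra.
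\end{proof}

The simplicial algebra $\cA'=\Sym(K_1)$ has homology $\bigoplus_a\Lambda^a\uA_1[a]$. Both $\cA'$ and $\cA$ have their weight $a$ part concentrated in degree $a$. So $\Lambda\uA_1\rightarrow\uA$ determines a map of $E_\infty$-algebras $\cA'\rightarrow\cA$. For $j\geq2$, put
$$\cQ=\LL_j(\cA/\cA')[1]=\cof(\LL_j(\BB\cA')\rightarrow\LL_j(\BB\cA)).$$

\begin{lem}\label{qproper}
All homology sheaves of $\cQ$ are proper.
\end{lem}
\begin{proof}
For a henselian valuation ring $\cO$ with fraction field $F$, the stalk $\uA(\cO)$ is the subring of $A(F)$ generated by units. If it is zero, both stalks of $\cQ$ vanish. Otherwise, by (F4), the map $\cA'(F)\rightarrow\cA(F)$ is obtained from $\cA'(\cO)\rightarrow\cA(\cO)$ by tensoring with an exterior algebra. This does not change the relative indecomposables.
\end{proof}

\begin{prop}\label{conn}
$M(\cQ)$ is concentrated in degrees $\geq2j$.
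\end{prop}
\begin{proof}
Put $\cM'=M(\cA')=\Psi_1(\Sym)$. The maps $\cM'\rightarrow\cM\rightarrow J$ give a cofiber sequence
$$\LL_j(J/\cM')\rightarrow\LL_j(J/\cM)\rightarrow M(\cQ).$$
We show that the second term lies in degrees $\geq2j$, and the first in degrees $\geq2j-1$.

For the second term, by Lemma \ref{hur}, it is enough to show that the weight $w$ part of $J\otimes_\cM\un$ lies in degrees $\geq2w$ for all $w$. By the K\"unneth spectral sequence, we may replace $\cM$ by $H_*\cM=J\oplus\mathfrak n$. The bar resolution relative to $J$ filters $J\otimes^L_{H_*\cM}\F$ with quotients $(\mathfrak n\otimes^L_J\F[1])^{\otimes m}$, so we only have to treat $m=1$. Resolve $H_{2n}\cM=(\xi_0,\dots,\xi_v)$ by the Koszul complex. Its contribution in weight $w$ lies in degree $2n+w$, and vanishes unless $w\leq v+1$. Since $v+1\leq2n$, the bound holds.

For the first term, we apply $\BB$ twice. For any vector space $V$, the weight $w$ part of $\BB^2\Sym(V)$ is the $w$-th divided power of $V$, in degree $2w$. Hence, the weight $w$ parts of $\BB^2\cM'=\Psi_1(\BB^2\Sym)$ and $\BB^2J$ lie in degrees $\geq2w$. By Lemma \ref{hur}, it suffices to prove that
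$$H_{2j}(\BB^2\cM')_j\rightarrow H_{2j}(\BB^2J)_j$$
is surjective modulo products. Put $J^{(r)}=\F[\xi_r]$. We have $\BB^2J=\bigotimes_r\BB^2J^{(r)}$ and $(\BB^2J^{(r)})_j=\un\{2^rj\}[2j]$. These twists are distinct, and all other summands in weight $j$ are products. So we only need $(\BB^2\cM')_j\rightarrow(\BB^2J^{(r)})_j$ to be non-zero for each $r$.

Let $\Theta$ be the right adjoint of $\Psi_1$, followed by evaluation at $\F$. It is the lax symmetric monoidal functor $\mathrm{map}(M(K_1),-)$. By Theorem \ref{em}, $\bigoplus_{n\geq0}\Theta(\un\{n\})$ is a polynomial ring $\F[x]$. So $\Theta$ is symmetric monoidal on finite sums of shifts of the $\un\{n\}$, $n\geq0$, and therefore $\BB^2\Theta(J^{(r)})\simeq\Theta(\BB^2J^{(r)})$. The unit of the adjunction gives maps of algebras
$$\Sym(\F)\rightarrow\Theta(\cM')\rightarrow\Theta(J^{(r)}).$$
The composite sends the generator to $x^{2^r}\xi_r$, so it is an isomorphism. Hence, so is the composite $\BB^2\Sym(\F)\rightarrow\Theta(\BB^2\cM')\rightarrow\Theta(\BB^2J^{(r)})$. Its source is non-zero in weight $j$, which is what we needed.
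\end{proof}

\begin{thm}\label{main}
For every isotropic extension $F/k$, the algebra $\km_*(F/k)$ is Koszul. If $F$ is the function field of a smooth projective variety $X$, then for every closed $Z\subset X$ the module $A_Z$ has a linear free resolution.
\end{thm}
\begin{proof}
Homology commutes with filtered colimits, so it is enough to prove $(\mathrm L_j)$ for all $j$. Assume $(\mathrm L_{j-1})$. By Proposition \ref{modules}, if $(\mathrm L_j)$ fails, then we are in the situation of Section 7. Take $i$, $d$, $T$ and $X_0$ from there.

On stalks, the weight $w$ part of $\BB\cA$ has homology $H_{s,w}(\uA)$ in degree $s+w$. By (F4), each stalk of $\uA$ is a tensor factor of some $A(F)$. So Lemma \ref{hur} applies to $\BB\cA$, and also to $\BB\cA'$, because exterior algebras are Koszul. It shows that the homology sheaf of $\cQ$ in degree $s+j$ is $H_{s,j}(\uA)$ for $s<j$. Thus, the lowest homology sheaf $\cT$ of $\cQ$ lies in degree $i+j$, and $\cT(F)=T(F)$.

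By Lemmas \ref{qproper} and \ref{proper}(3), there are no non-zero maps from $(\tau_{>i+j}\cQ)[1]$ to $\uA_d[d+i+j]$. Here only finitely many homology sheaves matter, since the target is bounded. Therefore,
$$\Hom(\cT,\uA_d[d])\subset\Hom(\cQ,\uA_d[d+i+j])=\Hom(M(\cQ),\un\{d\}[i+j]).$$
The last group vanishes by Proposition \ref{conn}, as $i<j$. By Lemma \ref{proper}(3), every natural linear map $\cT|_\cP\rightarrow\N^d$ is zero. We now construct a non-zero one.

For $X\in\cP$ and $y\in\cT(X)$, define a $T_0$-valued linear form on $d$-dimensional cycles by
$$\langle y,[Y]\rangle=\phi(y|_{k(Y)}).$$
For a morphism $\pi$ in $\cP$ we have $\langle\pi^*y,z\rangle=\langle y,\pi_*z\rangle$. This follows from Proposition \ref{phi} and from the vanishing of $T$ in dimension $<d$.

We claim that $\langle y,-\rangle$ factors through $\N_d(X)$. This is clear if $X$ has no odd point. Suppose next that the generic value of $y$ is $\rho(x)$, for a datum $(\Sigma,x)$ and $\rho:R(\Sigma)\rightarrow\N^*(X)$. Given $Y$, realize $\rho$ by divisors that are generic with respect to $Y$. On their complement, $\iota_*x$ defines a section of $\cT$, whose generic value is that of $y$ by Proposition \ref{rigid}. By Lemma \ref{proper}(2), the two sections agree at the generic point of $Y$. Pulling the realization back to a resolution of $Y$, we get
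$$\langle y,[Y]\rangle=\Phi\big(x,\ r\mapsto\deg(\rho(r)\cdot[Y])\big).$$
The right side is a linear function of the numerical class of $Y$. In general, $\pi^*y$ has this form for some modification $\pi$. Since $X$ is smooth, all its points lift along $\pi$ with the same residue field. So cycles and rational equivalences lift as well. Hence, $\langle y,-\rangle$ factors through $\Ch_d(X)$, where it equals $\langle\pi^*y,\pi^*-\rangle$. This proves the claim.

By duality, we obtain a natural linear map $\cT|_\cP\rightarrow\N^d\otimes T_0$. By Lemma \ref{proper}(1), a non-zero element of $T_0$ extends to a section $y$ on a modification $X_0'$ of $X_0$, and $\langle y,[X'_0]\rangle$ is that element. So the map is non-zero. This contradiction completes the induction.
\end{proof}

\begin{cor}\label{galois}
Let $F/k$ be a finitely generated isotropic extension of transcendence degree $d$. Then, the following hold:
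\begin{enumerate}
\item $\mbp_{F/k}\text{-}\mathrm{Mod}_{cell}^{\omega}\simeq\cD^b(\mathrm{rep}_{\F}(\cG(F/k)))$, and the derived group scheme $B^\bullet_{F/k}$ of \cite[Section 9]{T} is 0-truncated.
\item Put $V=\km_1(F/k)$, and let $\mathrm{St}\subset V\otimes V$ be spanned by the tensors $\{a\}\otimes\{1-a\}$. The coordinate ring of $\mathcal U(F/k)$ is the Hopf algebra
$$\F\oplus V\oplus\bigoplus_{n\geq2}\ \bigcap_{r+s=n-2}V^{\otimes r}\otimes\mathrm{St}\otimes V^{\otimes s},$$
with deconcatenation coproduct and shuffle product.
\item $H^*(\mathcal U(F/k),\F)\cong\km_*(F/k)$, and $\mathcal U(F/k)$ has cohomological dimension $d$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorem \ref{main} by \cite[Proposition 7.7 and Remark 9.9]{T}. It identifies the cohomology of $\mathcal U(F/k)$ with $A(F)$. So the coordinate ring is a connected graded coalgebra with diagonal cohomology $A(F)$, and is therefore its Koszul dual. The quadratic relations of $A(F)$ are $\mathrm{St}$ by \cite[Proposition 5.5]{T}, and the product is determined by the coproduct by \cite[Remark 3.8]{T}. This gives (2). By Proposition \ref{pure}(1), $A(F)$ embeds in a product of exterior algebras on $d$ generators, and it surjects onto each of them. So its top non-zero degree is $d$. As $\mathcal U(F/k)$ is pro-unipotent, (3) follows.
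\end{proof}

\begin{rem}
In particular, $\km_{n+1}(k(x_1,\dots,x_n)/k)=0$ for all $n$, as predicted in \cite[Remark 6.8]{T}.
\end{rem}

\end{document}
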